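\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbf T}
\newcommand{\OO}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\pp}{\mathfrak p}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

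\title{Modularity of the Consani--Scholten quintic via the prime $\sqrt5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dieulefait, Pacetti and Sch\"utt
that the Consani--Scholten quintic is Hilbert modular. The geometric and
the modular Galois representations are compared at the prime $\sqrt5$, where
both turn out to be residually reducible. Kummer theory then reduces the
comparison to linear algebra over $\F_5$. Six Euler factors computed by
Consani and Scholten are the only input from a machine.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 11F41, 11F80, 11F33, 14J32.

\noindent Keywords and Phrases: Calabi--Yau threefold, Hilbert modular form,
Eisenstein congruence, Faltings--Serre method.

\section{Introduction}

The middle cohomology of a Calabi--Yau threefold over $\Q$ is expected to
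be automorphic. When it has dimension two, this follows from Serre's
conjecture, now a theorem (see \cite{GY}). Consani and Scholten \cite{CS}
found an example of dimension four, matched it numerically with a Hilbert
modular form, and conjectured that the match persists at all primes.
Dieulefait, Pacetti and Sch\"utt proved the conjecture in \cite{DPS}, by a
$2$-adic argument which calls for a large amount of further computation.
Here we show that a small part of the original evidence is already enough.
We begin with the objects involved.

Put $F=\Q(\sqrt5)$, let $\tau$ generate $\Gal(F/\Q)$, and write $G_k$ for the
absolute Galois group of a field $k$. The threefold
$\tilde X$ of \cite{CS} is recalled in Section~\ref{s:geom}. Frobenius elements will be
arithmetic, so we let $\rho_\ell$ be the dual of the four-dimensional representation
$H^3(\tilde X_{\bar\Q},\Q_\ell)$. It is unramified outside $30\ell$. By
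\cite[Theorem 3.2]{CS}, for each prime $\lambda\mid\ell$ of $F$ one has
\[
\rho_\ell\otimes F_\lambda\simeq\Ind_F^\Q\sigma_\lambda,\qquad
\sigma_\lambda:G_F\to\GL_2(F_\lambda).
\]

On the automorphic side, let $\ff$ be the Hilbert newform of weight $(2,4)$,
level $(30)$ and trivial character constructed in \cite{CS}. Its eigenvalues
$a_\pp$ lie in $F$, and $\tau(\ff)$ denotes the newform with eigenvalues
$\tau(a_\pp)$. There is an irreducible representation
$\sigma_{\ff,\lambda}:G_F\to\GL_2(F_\lambda)$, unramified outside $30\ell$, in which
$\Frob_\pp$ has trace $a_\pp$ and determinant $(N\pp)^3$, and likewise for
$\tau(\ff)$ (see \cite{Car,Tay}).

\begin{thm}\label{main}
For every prime $\lambda$ of $F$ there is $\nu\in\{1,\tau\}$ such that
$\sigma_\lambda\simeq\sigma_{\nu(\ff),\lambda}$.
\end{thm}

Consani and Scholten compared the two sides at the good primes below $100$.
We quote the following part of their computation.

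\medskip\noindent
\textbf{(CS)} \emph{For each prime $p$ in the table below, $\rho_\ell(\Frob_p)$
has characteristic polynomial
$\prod_\pm\bigl(U^2-(x_p\pm y_p\sqrt5)U+p^3\bigr)$ when $\ell\ne p$. The eigenvalues of
$\ff$ at the two primes above $p$ are $x_p+y_p\sqrt5$ and $x_p-y_p\sqrt5$, in
some order.}
\[
\begin{array}{c|rrrrrr}
p&11&19&31&41&61&71\\\hline
x_p&-58&-10&12&-158&-558&-78\\
y_p&2&58&60&132&124&246
\end{array}
\]

\begin{remark}
The proof in \cite{DPS} is the only earlier one known to us. It extends the
Faltings--Serre--Livn\'e method \cite{Liv}, and beyond the data of \cite{CS} it needs
a Sturm bound in characteristic $2$, the eigenvalues of $\ff$ up to trace $181$,
ray class groups of $31$ quartic fields, and point counts over $\F_p$ and
$\F_{p^2}$ for eight primes between $101$ and $241$. None of these enters below.
\end{remark}

\begin{remark}
We use no modularity lifting theorem. Dieulefait and Dimitrov applied one to
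reduce the modularity of $\tilde X$ to residual modularity at a prime
$\ell\ge7$ \cite[\S6.3]{Dim}. The theorems of \cite{Pan,Die} on residually
reducible representations require $\ell$ to split in $F$, so they do not
cover $\lambda=\sqrt5$.
\end{remark}

The argument runs as follows. Fix the notation
\[
\varpi=\sqrt5,\qquad E=F_\varpi,\qquad \OO=\Z_5[\varpi],\qquad K=\Q(\zeta),
\]
where $\zeta$ is a primitive fifth root of unity. Let $\varepsilon$ be the $5$-adic
cyclotomic character and $\chi$ the quadratic character of $K/F$. We first show that
$\sigma_{\ff,\varpi}$ and $\sigma_\varpi$ have trace $2$ modulo $\varpi$ on $G_K$, and
unipotent inertia at $2$ and $3$. For $\ff$ the congruence comes from units of
order five in a quaternion algebra (Section~\ref{s:form}). For $\tilde X$ both
properties come from symmetries of order five on auxiliary varieties
(Section~\ref{s:geom}). In Section~\ref{s:proof} we compare the two representations
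one power of $\varpi$ at a time. The possible discrepancy is a quadratic form in four
Kummer characters, and (CS) forces it to vanish.

Several ideas are borrowed. The overall plan, including the use of automorphisms
to count points modulo a small number, is that of \cite{DPS}. The covering of $X$
used in Section~\ref{s:geom} appears in \cite{CS}, and the auxiliary set $Z$ there
comes from the Barth--Nieto quintic, whose link with a fibre product of elliptic
surfaces is known from \cite{HSGS}. Mass formulas are a familiar source of
Eisenstein congruences \cite{Mar}, and Lemma~\ref{l:fixed} is an elementary
case of the fixed point principle in \cite{TV}. Describing residually reducible
representations by pairs of cocycles follows \cite{Rib,CE,WWE}.

\section{The residual representation of $\sigma_{\ff,\varpi}$}\label{s:form}

This section proves the following statement.

\begin{prop}\label{p:form}
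We have $\Tr\sigma_{\ff,\varpi}\equiv2\pmod\varpi$ on $G_K$, and the inertia groups
at $2$ and $3$ act unipotently in $\sigma_{\ff,\varpi}$.
\end{prop}

The primes $2$ and $3$ are inert in $F$ and divide the level exactly once. The local
components of $\ff$ there are thus unramified twists of the Steinberg representation,
and the second assertion is local--global compatibility \cite[Th\'eor\`eme A]{Car}.

In the rest of the section $\pp$ denotes a prime of $F$ that splits in $K$, that is,
$N\pp\equiv1\pmod5$. By Chebotarev's theorem we have to show that $a_\pp\equiv2\pmod\varpi$.

\subsection{The quaternion algebra of discriminant $6$}

Let $B/F$ be the totally definite quaternion algebra of discriminant $(6)$ and $R$
a maximal order. Identify $R_\varpi$ with $M_2(\OO)$. A hat will denote the finite adelic
completion. For $x\in\hat B^\times$ put $R_x=B\cap x\hat Rx^{-1}$.

\begin{lemma}\label{l:mass}
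The set $B^\times\backslash\hat B^\times/\hat R^\times$ has two elements. Every $R_x$ contains
a copy of $\Z[\zeta]$, and $\zeta$ generates $\Gamma_x=R_x^\times/\OO_F^\times$.
\end{lemma}

\begin{proof}
Eichler's mass formula \cite[Chapter 26]{Voi} gives
\[
\sum_x\frac1{\#\Gamma_x}=\frac{\zeta_F(-1)}2\,(4-1)(9-1)=\frac25 ,
\]
since $\zeta_F(-1)=1/30$. In particular no $\Gamma_x$ is trivial. Totally positive units
of $F$ are squares, so each element of $\Gamma_x$ is represented by a unit of
norm one, hence by a root of unity of degree at most $2$ over $F$. Now $3$ splits in $F(\sqrt{-1})$
and $2$ splits in $F(\sqrt{-3})$, so neither field embeds in $B$. Thus every non-trivial
element of $\Gamma_x$ has order $5$. As a finite subgroup of $\mathrm{SO}(3)$, the group
$\Gamma_x$ is then cyclic of order $5$, and the sum has two terms.
\end{proof}

For a $\PGL_2(\OO)$-module $V$, let $M(V)$ be the module of functions
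\[
\phi:B^\times\backslash\hat B^\times/\hat F^\times\to V,\qquad
\phi(xu)=u_\varpi^{-1}\phi(x)\quad(u\in\hat R^\times).
\]
The Hecke operator is $T_\pp\phi(x)=\sum_h\phi(xh)$. Here $h$ runs through the elements of
$R_\pp\simeq M_2(\OO_{F,\pp})$ whose determinant is a uniformizer, modulo $R_\pp^\times$ on the right.
Taking the image of $h$ modulo $\pp$ identifies this index set with $\PP^1(\OO_F/\pp)$.

\begin{lemma}\label{l:fixed}
If $W$ is a representation of $\PGL_2(\F_5)$ over $\F_5$ of dimension at most $4$,
then $T_\pp=2$ on $M(W)$.
\end{lemma}

\begin{proof}
Fix $\phi\in M(W)$ and $x$. For $\alpha\in\Z[\zeta]\subset R_x$, let $\alpha_\pp$ and
$\alpha_\varpi$ denote the local components of $x^{-1}\alpha x$. If $\alpha$ is a unit away from $\pp$,
the equality $\phi(\alpha xh)=\phi(xh)$ becomes
\begin{equation}\label{e:move}
\phi(x\alpha_\pp h)=\alpha_\varpi\,\phi(xh)\qquad(h\in B_\pp^\times).
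\end{equation}
Let $\zeta_\pp$ act on the index set. By \eqref{e:move}, an orbit of length five contributes
\[
(1+\zeta_\varpi+\dots+\zeta_\varpi^4)\,\phi(xh)=(\zeta_\varpi-1)^4\phi(xh)=0,
\]
because $\zeta_\varpi-1$ is nilpotent on $W$. The fixed points are the two eigenlines of
$\zeta_\pp$. They are represented by $h=\alpha_\pp$, where $\alpha$ generates one of the two
primes of $\Z[\zeta]$ above $\pp$. Since
$(\Z[\zeta]/\varpi)^\times=\F_5^\times\times\langle\zeta\rangle$, the element $\alpha_\varpi$ acts
on $W$ as a power of $\zeta_\varpi$. But $\zeta_\varpi$ fixes $\phi(x)$, again by \eqref{e:move}.
Hence each fixed point contributes $\phi(x)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:form}}

The Jacquet--Langlands correspondence \cite{JL} (see \cite{DV} for the explicit form) gives an
eigenvector in $M(V)$ with eigenvalues $a_\pp/N\pp$. Here $V$ is the finite-dimensional
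$E$-representation obtained by inducing the weight module of $\ff$ from the subgroup of
level $5$ to $\PGL_2(\OO)$. Choose a stable lattice in $V$ and scale the eigenvector so that
it is integral with non-zero reduction. In a composition series of the reduced lattice,
take the first step that contains all its values, and project to the top quotient of
that step. We obtain an irreducible module $W$ over $\F_5$ and
\[
0\ne\phi\in M(W),\qquad T_\pp\phi=a_\pp\phi\quad\text{for all }\pp .
\]
The module $W$ factors through $\PGL_2(\F_5)$, so it is
$\Sym^{2k}\otimes\det^{-k}$ with $k\in\{0,1,2\}$, or the twist of this by $\det^2$.
If $k\le1$, Lemma~\ref{l:fixed} finishes the proof.

Suppose $k=2$. Multiplying $\phi$ by $\chi\circ\nrd$ twists $W$ by $\det^2$ and preserves
the eigenvalues under consideration. We may therefore take $W$ to be the Steinberg module.
It embeds in $V_0/5V_0$, where $V_0$ is the module of $\Z$-valued functions on $\PP^1(\F_5)$.
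The element $\zeta\in R_x$ is not a scalar modulo $\varpi$, as $(\zeta-1)/\varpi$ is not integral.
So $\Gamma_x$ has two orbits on $\PP^1(\F_5)$. By Lemma~\ref{l:mass}, $M(V_0)$ and
$M(V_0/5V_0)$ are the $\Z$-valued and the $\F_5$-valued functions on a set of four elements.

Now $M(V_0)\otimes\mathbb C$ is the space of forms on $B$ of weight $(2,2)$ and level
$\Gamma_0(\varpi)$, and we can account for its four dimensions.
\begin{itemize}
\item The space $M(\mathbb C)$ of level one is spanned by the constant function and one cusp
form. They occur with multiplicities $1$ and $2$. Their eigenvalues are integers, and are
$\equiv2\pmod5$ by Lemma~\ref{l:fixed} with $W=\F_5$.
\item The classical newform of weight $2$ and level $30$ has a base change to $F$ \cite{Lan}.
This is new of level $6\varpi$ and supplies the last dimension. The newform belongs to the curve
$y^2+xy+y=x^3+x+2$, which has $12$ points over $\F_{11}$, so the eigenvalues above $11$
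are $0$.
\end{itemize}
By \cite[Lemme 6.11]{DS}, the eigenvalues of $\phi$ are the reduction of one of these three
systems. The last is excluded, since $a_\pp\equiv-58\equiv2\pmod\varpi$ for $\pp\mid11$.
Hence $a_\pp\equiv2\pmod\varpi$ for all $\pp$. \qed

\section{The residual representation of $\sigma_\varpi$}\label{s:geom}

We now establish the same two properties for the threefold, and find the determinant.

\subsection{The threefold}

Let $\T$ be the torus $u_1u_2u_3=1$, and put
\[
s:\T\to\A^2,\quad s(u)=\Bigl(\sum u_i,\ \sum u_i^{-1}\Bigr),\qquad
L(u)=\sum(u_i+u_i^{-1}).
\]
A point above $(y,z)$ is an ordering of the roots of $U^3-yU^2+zU-1$. Thus $s$ is finite
flat of degree $6$, already over $\Z$, and it is \'etale where the $u_i$ are distinct. The polynomial
\[
P(y,z)=y^5+z^5-5(yz-1)(y^2+z^2-y-z)
\]
satisfies $P(s(u))=L(u^5)$. Let $X\subset\A^4$ be given by $P(y,z)=P(y',z')$ and let
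$\bar X\subset\PP^4$ be its closure. The boundary $\bar X\setminus X$ is the Fermat surface
$y^5+z^5=y'^5+z'^5$.

We take the following geometric facts from \cite{CS}. The singularities of $\bar X$ are
$120$ nodes, and $\tilde X$ is their blow-up. The nodes, and both rulings on each
exceptional quadric, are defined over $\Q(\zeta_{15})$. The construction has good reduction outside
$\{2,3,5\}$, and the Betti numbers of $\tilde X$ are $b_1=0$, $b_2=141$, $b_3=4$.

\begin{prop}\label{p:geom}
\begin{enumerate}
\item[(a)] For $g\in G_K$, the characteristic polynomial of $\rho_5(g)$ is congruent to
$(U-1)^4$ modulo $5$.
\item[(b)] The inertia groups at $2$ and $3$ act unipotently in $\rho_5$.
\item[(c)] $\det\sigma_\varpi=\varepsilon^3$.
\end{enumerate}
\end{prop}

Part (a) rests on the following count.

\begin{lemma}\label{l:count}
If $p\equiv1\pmod{15}$ is prime, then $5$ divides $\#X(\F_p)$.
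\end{lemma}

\subsection{Proof of Lemma \ref{l:count}}

All congruences here are modulo $5$. For $t\in\F_p$ let $N(t)$ be the number of solutions of
$P=t$ in $\F_p^2$, so that $\#X(\F_p)=\sum_tN(t)^2$.

\emph{Step 1: removing the fifth powers.} For $w\in S_3$ put
$\T_w=\{u\in\T(\bar\F_p):u^p=w(u)\}$. This group has $(p-1)^2$, $p^2-1$ or $p^2+p+1$
elements, according as $w$ has order $i=1$, $2$ or $3$. Let $n_i(t)$ be the number of $u\in\T_w$
with $L(u)=t$. Above each point of $\F_p^2$ there are exactly six pairs $(w,u)$ with $u\in\T_w$.
Applied to the curve $P=t$ and to the line $y+z=t$, this gives
\[
6N(t)=\sum_w\#\{u\in\T_w:L(u^5)=t\},\qquad 6p=n_1(t)+3n_2(t)+2n_3(t).
\]
The fifth power map on $\T_w$ is bijective for $i=3$, and otherwise its kernel has order divisible
by $5$. Hence $N(t)\equiv2n_3(t)$.

The map $u\mapsto(x,e)=(u_1,u_2+u_3)$ from $\T_1\sqcup\T_{(23)}$ onto $\F_p^\times\times\F_p$
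is exactly two-to-one, and $L=x+x^{-1}+(1+x)e$. Therefore
$n_1(t)+n_2(t)=2(p-2+p\delta_t)$, where $\delta_{-2}=1$ and $\delta_t=0$ otherwise.
Eliminating $n_2$ and $n_3$, we get
\[
N(t)\equiv2n_1(t)+2-\delta_t .
\]
From $L+2=\prod(u_i+1)$ we find $n_1(-2)=3(p-2)\equiv2$. Also $\sum_tn_1(t)=(p-1)^2\equiv0$. Thus
\begin{equation}\label{e:squares}
\#X(\F_p)\equiv\sum_t(2n_1(t)+2)^2-1\equiv-\sum_tn_1(t)^2-2 .
\end{equation}

\emph{Step 2: a symmetry of order five.} Identify $\T_1$ with the set of classes
$[v]\in(\F_p^\times)^3/\F_p^\times$ through $u=(v_1/v_2,v_2/v_3,v_3/v_1)$. Then $L+3=AA^*$, with
$A=\sum v_i$ and $A^*=\sum v_i^{-1}$. So $\sum n_1(t)^2$ counts the pairs $([v],[v'])$ on which
$AA^*$ takes equal values. Compare this set of pairs with
\[
Z=\bigl\{[v:v']\in(\F_p^\times)^6/\F_p^\times:\ A(v)+A(v')=A^*(v)+A^*(v')=0\bigr\},
\]
which maps to it. The map is bijective over the locus $AA^*\ne0$. There are two classes $[v]$
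with $A=A^*=0$, there are $p-4$ where only $A$ vanishes, and $p-4$ where only $A^*$ does. The locus $AA^*=0$
therefore contains $(2p-6)^2\equiv1$ pairs, and $2(p-4)^2+4(p-1)\equiv3$ points of $Z$ lie above it.
Hence $\sum n_1(t)^2\equiv\#Z-2$, and \eqref{e:squares} becomes $\#X(\F_p)\equiv-\#Z$.

The equations of $Z$ are symmetric in all six coordinates. A point fixed by the cyclic
permutation of the first five has the form $[1:1:1:1:1:x]$ with $x=x^{-1}=-5$. This is impossible,
as $p\nmid24$. So $5$ divides $\#Z$. \qed

\subsection{Proof of Proposition \ref{p:geom}}

Let $D$ be the union of the exceptional quadrics. In $5$-adic cohomology over $\bar\Q$, the
blow-up gives an exact sequence
\begin{equation}\label{e:blowup}
0\to H^2(\bar X)\to H^2(\tilde X)\to H^2(D)\to H^3(\bar X)\to H^3(\tilde X)\to0 .
\end{equation}
By weak Lefschetz, $H^2(\bar X)$ is spanned by the hyperplane class. Hence $G_{\Q(\zeta_{15})}$ acts through
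$\varepsilon^{-1}$ on $H^2(\bar X)$, on $H^2(D)$, and on the semisimplification of $H^2(\tilde X)$.

\medskip
(a) Let $p\equiv1\pmod{15}$. The automorphism $\mathrm{diag}(1,\zeta,\zeta^2,\zeta^3)$ is defined over
$\F_p$ and has no fixed point on the Fermat surface. The blow-up adds $120(p^2+2p)$ points. So
Lemma~\ref{l:count} shows that $5$ divides $\#\tilde X(\F_p)$, and the Lefschetz formula gives
\[
\Tr\rho_5(\Frob_p)=1+141(p+p^2)+p^3-\#\tilde X(\F_p)\equiv4\pmod5 .
\]
By Chebotarev, the trace is $4$ modulo $5$ on all of $G_{\Q(\zeta_{15})}$. By Newton's identities, this
normal subgroup is unipotent modulo $5$. It thus acts through a $5$-group, and acts trivially in the
semisimplified reduction $\bar\rho$ of $\rho_5$. The group $\Gal(\Q(\zeta_{15})/K)$ has order $2$ and is generated by
$\Frob_{11}$. The matrix $\bar\rho(\Frob_{11})$ has square $1$ and trace $-116=4$ in $\F_5$, so it is the
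identity. Thus $\bar\rho$ is trivial on $G_K$.

\medskip
(b) Let $g$ be an element of inertia at $p\in\{2,3\}$. Then $g\in G_K$, so $-1$ is not an eigenvalue of
any power of $g$, by (a). Replacing $g$ with $g^2$, we may therefore assume that $g$ fixes $\zeta_{15}$.
Suppose that $g$ has an eigenvalue $\xi\ne1$ on $H^3(\tilde X)$. It preserves the cup product, so
$\xi^{-1}\neq\xi$ occurs with the same multiplicity. Hence the multiplicity of $\xi$ is $1$ or $2$.
By \eqref{e:blowup}, the same holds on $H^3(\bar X)$. We will show that it is at least $3$.

We work over the strict henselization of $\Z_p$. For a closed point $x$ in the special fibre of a scheme
of finite type, let $m(x)$ be the multiplicity of $\xi$ as an eigenvalue of $g$ on the stalk
$(R^3\Psi\bar\Q_5)_x$ of the nearby cycles. We use three standard facts
\cite[Exp.~XIII, \S\S1.3, 2.1]{SGA7}.
\begin{enumerate}
\item The function $m$ is unchanged by \'etale pull-back, and vanishes at smooth points.
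\item If $Y\to X$ is finite, flat and surjective, then $m(x)\le\sum_{y\mapsto x}m(y)$. Indeed, the trace map
makes the constant sheaf a summand of its direct image, and $R\Psi$ commutes with finite direct images.
\item For a proper scheme that is smooth at all but finitely many points of its special fibre, the
multiplicity of $\xi$ on $H^3$ of the geometric generic fibre is $\sum_xm(x)$. This follows from the vanishing
cycle sequence, since inertia acts trivially on the cohomology of the special fibre.
\end{enumerate}
The Fermat surface is smooth modulo $p$. The singular locus of $\bar X_{\bar\F_p}$ thus misses a hyperplane,
so it is finite and lies in $X$. By (3), $m$ is positive at some point of $X$. Consider the covering
\[
s\times s:\ Y=\{(u,u')\in\T^2:L(u^5)=L(u'^5)\}\longrightarrow X,
\]
which is finite flat of degree $36$. By (2), $m(u,u')>0$ for some point $(u,u')$. The constant group
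$\T[5]^2$ acts on $Y$ by translation, and preserves $m$. Each equation $u_i=u_j$ holds for at most
$5$ of the $25$ translates of $u$. So at least $10$ translates of $u$ have distinct coordinates, and
likewise for $u'$. This gives $100$ points of $Y$ at which $m>0$ and the covering is \'etale.
They have at least $3$ distinct images in $X$. By (1) and (3), the multiplicity of $\xi$ is at least $3$, a
contradiction.

\medskip
(c) Write $\rho_5|_{G_F}\otimes E=\sigma_\varpi\oplus\sigma'_\varpi$, where $\sigma'_\varpi$ is the conjugate
of $\sigma_\varpi$ by an element of $G_\Q\setminus G_F$. The two polynomials
$U^2+(58\pm2\sqrt5)U+11^3$ are distinct, and are Eisenstein over $\OO$ in the variable $U-1$. By (CS),
they are the characteristic polynomials of $\Frob_{11}$ on the two summands. Consequently an
eigenvalue on one summand and an eigenvalue on the other never have product $11^3$. The summands are
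therefore orthogonal for the Poincar\'e pairing. This pairing is perfect and alternating with multiplier
$\varepsilon^3$, so each summand has determinant $\varepsilon^3$. \qed

\section{Proof of the main theorem}\label{s:proof}

From now on $G_\Q\supset G_F\supset G_K$ denote the Galois groups of the maximal extension unramified
outside $\{2,3,5,\infty\}$.

\begin{defi}
A continuous representation $r:G_F\to\GL_2(E)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\det r=\varepsilon^3$, and $\Tr r\equiv2\pmod\varpi$ on $G_K$;
\item[(A2)] the inertia groups at $2$ and $3$ act unipotently;
\item[(A3)] for $p=11,31,41,61,71$, the traces of Frobenius at the two primes above $p$ are
$x_p+y_p\sqrt5$ and $x_p-y_p\sqrt5$, in some order.
\end{enumerate}
\end{defi}

If $r$ is admissible, so are $r\otimes\chi$ and the representation $\tau(r)$ obtained by applying
$\tau\in\Gal(E/\Q_5)$ to the matrix entries. There are no others:

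\begin{thm}\label{t:unique}
If $r_1$ and $r_2$ are admissible, then $r_2\simeq\nu(r_1)$ or $r_2\simeq\nu(r_1)\otimes\chi$ for some
$\nu\in\{1,\tau\}$.
\end{thm}

\subsection{Kummer characters}

For a unit $u$ of $\Z[\zeta,1/30]$, define $\kappa_u:G_K\to\F_5$ by
$g(u^{1/5})=\zeta^{\kappa_u(g)}u^{1/5}$. Let $\eta=1+\zeta+\zeta^{-1}$, a fundamental unit of $K$. The field
$K$ has class number one, $2$ and $3$ are inert in it, and $5$ is totally ramified. So
$\kappa_2,\kappa_3,\kappa_5,\kappa_\eta,\kappa_\zeta$ form a basis of $\Hom(G_K,\F_5)$. For $h\in G_\Q$ we have
\begin{equation}\label{e:conj}
\kappa_{h(u)}(hgh^{-1})=\varepsilon(h)\,\kappa_u(g).
\end{equation}
The homomorphisms fixed by $\Gal(K/F)$ are thus the multiples of $\kappa_\zeta=(\varepsilon-1)/5$. Those on
which it acts by $\chi$ are the linear forms in
\[
\kappa=(\kappa_2,\kappa_3,\kappa_5,\kappa_\eta):G_K\twoheadrightarrow\F_5^4 .
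\]

Choose inertia elements $\iota_2,\iota_3$ at $2,3$ with $\kappa(\iota_2)=(1,0,0,0)$ and
$\kappa(\iota_3)=(0,1,0,0)$. Let $\varphi\in G_F$ be a Frobenius element in the decomposition group at $2$
from which $\iota_2$ was taken. Then $\varepsilon(\varphi)=4$, so $G_K$ and $\varphi$ generate $G_F$.

For $p\equiv1\pmod5$, the value of $\kappa$ on a Frobenius element at $p$ is a vector of discrete logarithms.
Appendix~\ref{s:app} provides Frobenius elements $g_p$ with $\kappa(g_p)=(w_p,e_p)$ as follows:
\[
\begin{array}{c|ccccc}
p&11&31&41&61&71\\\hline
w_p&(1,3,4)&(4,1,0)&(1,0,2)&(1,1,2)&(1,1,3)\\
e_p&3&4&4&2&2
\end{array}
\]
The vectors $w_{41},w_{61},w_{71}$ form a basis of $\F_5^3$, and
\begin{equation}\label{e:relation}
w_{11}=3w_{41}+w_{61}+2w_{71}.
\end{equation}
Take $h\in G_\Q$ with $h(\zeta)=\zeta^2$. Then $g'_p=hg_ph^{-1}$ is a Frobenius element at the other prime of $F$
above $p$. Since $h(\eta)=-\eta^{-1}$, formula \eqref{e:conj} gives $\kappa(g'_p)=2(w_p,-e_p)$.

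\begin{lemma}\label{l:quad}
Let $Q$ be a quadratic form in $\kappa$ with $Q(\iota_2)=Q(\iota_3)=0$, and with $Q(g_p')=-Q(g_p)$ for
$p=41,61,71$. Then there are a linear form $l$ and $m,k\in\F_5$ such that
\[
Q=\kappa_5\,l(\kappa_2,\kappa_3,\kappa_5)+m\,\kappa_2\kappa_3+k\,\kappa_\eta^2 .
\]
\end{lemma}

\begin{proof}
The first condition removes the monomials $\kappa_2^2$ and $\kappa_3^2$. The part of $Q$ that is odd in
$\kappa_\eta$ has the form $\kappa_\eta\,l'(\kappa_2,\kappa_3,\kappa_5)$. As $2^2=-1$, the second condition says
that $e_p\,l'(w_p)=0$. So $l'$ vanishes on a basis.
\end{proof}

\subsection{A normal form}

We will write representations as
\begin{equation}\label{e:shape}
r=\begin{pmatrix}a&b\\\varpi c&d\end{pmatrix},\qquad a,b,c,d:G_F\to\OO,
\end{equation}
and use a bar for reduction modulo $\varpi$. The entries satisfy
\begin{equation}\label{e:mult}
\begin{aligned}
a(gh)&=a(g)a(h)+\varpi b(g)c(h),\\
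b(gh)&=a(g)b(h)+b(g)d(h),\\
c(gh)&=c(g)a(h)+d(g)c(h),
\end{aligned}
\end{equation}
and
\begin{equation}\label{e:trace}
\Tr r=1+\det r-(a-1)(d-1)+\varpi bc .
\end{equation}

\begin{lemma}\label{l:normal}
Let $r$ be admissible. After conjugating, and applying $\tau$ or twisting by $\chi$ as necessary, $r$ has the
form \eqref{e:shape} with
\begin{enumerate}
\item[(i)] $\bar a=1$ and $\bar d=\chi$ on $G_F$, and $\bar b=\kappa_2+2\kappa_3$ and $\bar c=\kappa_5$ on $G_K$;
\item[(ii)] $r(\iota_2)=\smat1101$ and $r(\varphi)=\smat{16}004$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a stable lattice. By (A1), $G_K$ acts on its reduction by unipotent matrices, hence through a $5$-group.
The invariants form a non-zero representation of $\Gal(K/F)$, so they contain a $G_F$-stable line. This gives
the form \eqref{e:shape}, with $\{\bar a,\bar d\}=\{1,\chi\}$. By \eqref{e:mult}, the restrictions of $\bar b$ and $\bar c$ to
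$G_K$ are homomorphisms on which $\Gal(K/F)$ acts by $\chi$. So $Q=\bar b\bar c$ is a product of two linear forms
in $\kappa$, and \eqref{e:trace} reads
\begin{equation}\label{e:first}
\Tr r\equiv2+\varpi Q\pmod5\qquad\text{on }G_K .
\end{equation}
By (A2), $Q(\iota_2)=Q(\iota_3)=0$. For the five primes in (A3) we have $x_p\equiv2\pmod 5$, and so
$Q(g_p)=-Q(g'_p)=\pm y_p$. Thus Lemma~\ref{l:quad} applies.

As $5\mid y_{31}$, we have $0=Q(g_{31})=k-m$. On setting $\kappa_5=0$ we see that
$m(\kappa_2\kappa_3+\kappa_\eta^2)$ is a product of linear forms, so $m=k=0$. Hence $Q=\kappa_5l$, and the other
four values of $y_p$ give
\[
l(w_{41})=\pm1,\qquad l(w_{11}),\ l(w_{61}),\ l(w_{71})\in\{\pm2\}.
\]
Applying $\tau$ changes the sign of $Q$, so we may assume $l(w_{41})=1$. For
$(l(w_{61}),l(w_{71}))=(2,2)$, $(2,-2)$, $(-2,2)$, $(-2,-2)$, relation \eqref{e:relation} gives
$l(w_{11})=4,1,0,2$ respectively. Only the last case is allowed, and there $l=\kappa_2+2\kappa_3$.

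Conjugation by $\smat01\varpi0$ exchanges $b$ and $c$, and conjugation by diagonal matrices rescales them.
So we can give $\bar b$ and $\bar c$ the values in (i). Twisting by $\chi$ if necessary, we also get $\bar a=1$.

Let $\mathcal I$ be the group of matrices of shape \eqref{e:shape} with $\bar a=\bar d=1$. Since $\bar b$ and $\bar c$ are
homomorphisms on $\mathcal I$, conjugation by $\mathcal I$ preserves (i). The matrix $N=r(\iota_2)-1$ has square
zero, and $\bar b(\iota_2)=1$. If $v$ is the second basis vector, the change to the basis $(Nv,v)$ thus lies in
$\mathcal I$, and it makes $r(\iota_2)=\smat1101$. Inertia at $2$ acts through the pro-$5$ group $\mathcal I$, hence
tamely, so
\[
r(\varphi)\,r(\iota_2)\,r(\varphi)^{-1}=r(\iota_2)^4 .
\]
It follows that $r(\varphi)$ is upper triangular with $a(\varphi)=4d(\varphi)$. Its determinant is $4^3$ and
$\bar a=1$, so its diagonal is $(16,4)$. As $16-4$ is a unit, conjugation by some $\smat1x01\in\mathcal I$
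makes $r(\varphi)$ diagonal, and this does not alter $r(\iota_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:unique}}

Put $r_1$ and $r_2$ in the form of Lemma~\ref{l:normal}. We claim that they are then equal.
By \eqref{e:first}, their traces agree modulo $5$ on $G_K$. For $p=41,61,71$, the two numbers
$x_p\pm y_p\sqrt5$ are distinct modulo $5$. Hence (A2) and (A3) give
\begin{equation}\label{e:test}
\Tr r_1=\Tr r_2\quad\text{at }\iota_2,\ \iota_3,\text{ and at }g_p,\ g_p'\text{ for }p=41,61,71 .
\end{equation}
We prove by induction on $n\ge1$ that $a_1,b_1,c_1,d_1$ agree with $a_2,b_2,c_2,d_2$ modulo $\varpi^n$.
For $n=1$ this holds on $G_K$ and at $\varphi$, so it holds on $G_F$ by \eqref{e:mult}. Assume it for $n$, and let
$\alpha,\beta,\gamma:G_F\to\F_5$ be the reductions of
\[
(a_2-a_1)/\varpi^n,\qquad(b_2-b_1)/\varpi^n,\qquad(c_2-c_1)/\varpi^n .
\]
All three vanish at $\iota_2$ and at $\varphi$.

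\emph{The diagonal entries.} By \eqref{e:mult}, $\alpha$ is a homomorphism on $G_F$, so its restriction to $G_K$ is a
multiple of $\kappa_\zeta$. But $\alpha(\varphi^2)=0$, whereas $\kappa_\zeta(\varphi^2)=(16-1)/5\ne0$. Hence $\alpha=0$.
The determinants being equal, we also get $d_1\equiv d_2\pmod{\varpi^{n+1}}$.

\emph{The other entries.} Now \eqref{e:mult} gives
\[
\beta(gh)=\beta(h)+\beta(g)\chi(h),\qquad\gamma(gh)=\gamma(g)+\chi(g)\gamma(h).
\]
So on $G_K$ both $\beta$ and $\gamma$ are linear forms in $\kappa$, and it suffices to show that these forms vanish.
By \eqref{e:trace}, on $G_K$ we have
\[
\Tr r_2-\Tr r_1\equiv\varpi^{n+1}Q'\pmod{\varpi^{n+2}},\qquad
Q'=(\kappa_2+2\kappa_3)\gamma+\kappa_5\beta .
\]
Thus $Q'$ vanishes at the eight elements in \eqref{e:test}, and Lemma~\ref{l:quad} gives
$Q'=\kappa_5l+m\kappa_2\kappa_3+k\kappa_\eta^2$. By its definition, $Q'$ is zero on the plane
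$\kappa_5=\kappa_2+2\kappa_3=0$, which forces $m=k=0$. Since $\kappa_5(g_p)\neq0$ for $p=41,61,71$, the form $l$
vanishes on the basis $w_{41},w_{61},w_{71}$. So $Q'=0$, and $\beta$ is a multiple of $\kappa_2+2\kappa_3$.
From $\beta(\iota_2)=0$ we get $\beta=0$, and then $\gamma=0$. This completes the induction. \qed

\subsection{Proof of Theorem \ref{main}}

The representation $\sigma_{\ff,\varpi}$ is admissible by Proposition~\ref{p:form} and (CS).
The two summands $\sigma_\varpi$ and $\sigma'_\varpi$ of $\rho_5|_{G_F}\otimes E$ satisfy (A1) and (A2) by
Proposition~\ref{p:geom}. For $p$ split in $F$, the characteristic polynomial of $\rho_5(\Frob_p)$ is the product of
those of either summand at the two primes above $p$. So for each $p$ in (CS), these two traces are
$x_p+y_p\sqrt5$ and $x_p-y_p\sqrt5$. In particular both summands are admissible.

Apply Theorem~\ref{t:unique}. No twist by $\chi$ can occur, because $\chi=-1$ at the primes above $19$ and
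$x_{19}\ne0$. The summands have different traces at a prime above $11$. Hence one of them is
$\sigma_{\ff,\varpi}$, and the other is $\tau(\sigma_{\ff,\varpi})=\sigma_{\tau(\ff),\varpi}$. It follows that
\[
\Tr\rho_\ell(\Frob_\pp)=a_\pp+\tau(a_\pp)\qquad(\pp\nmid30\ell)
\]
for $\ell=5$, and then for every $\ell$, since the left side is independent of $\ell$ by the Weil conjectures.
By Chebotarev and Brauer--Nesbitt, the Jordan--H\"older factors of $\rho_\ell|_{G_F}\otimes F_\lambda$ are the
irreducible representations $\sigma_{\ff,\lambda}$ and $\sigma_{\tau(\ff),\lambda}$. The two-dimensional
summand $\sigma_\lambda$ is therefore isomorphic to one of them. \qed

\begin{remark}
The element $\nu$ only records which of the two summands has been named $\sigma_\lambda$. If the names are
chosen so that the $\sigma_\lambda$ form a compatible family, then $\nu$ is independent of $\lambda$.
\end{remark}

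\appendix
\section{Appendix: Discrete logarithms}\label{s:app}

Let $p\equiv1\pmod5$ and let $\theta$ be a primitive root modulo $p$. Take for $g_p$ a Frobenius element at the prime of
$K$ modulo which $\zeta\equiv\theta^{(p-1)/5}$. Then $\zeta^{\kappa_u(g_p)}\equiv u^{(p-1)/5}$, so
$\kappa_u(g_p)=\log_\theta u$ modulo $5$. The vectors $(w_p,e_p)$ are the last four columns of the following table,
read modulo $5$.
\[
\begin{array}{c|ccc|cccc}
p&\theta&\zeta&\eta&\log2&\log3&\log5&\log\eta\\\hline
11&2&4&8&1&8&4&3\\
31&3&16&19&24&1&20&4\\
41&6&10&7&26&15&22&39\\
61&2&9&44&1&6&22&17\\
71&7&54&9&6&26&28&52
\end{array}
\]

The numbers in (CS) are recalled from \cite{CS}; we have neither rerun the computation nor collated them with the
printed tables. We therefore record an independent check, which is not part of the proof. By
\eqref{e:first} and Lemma~\ref{l:normal}, they imply that for every $\pp$ above a prime $p\equiv1\pmod5$,
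\[
a_\pp\equiv2\pm\sqrt5\,\log_\theta5\,\log_\theta18\pmod5 .
\]
For $p=101,181,211,241$ this predicts the coefficients $\pm1,\pm2,\pm1,\pm2$ for $\sqrt5$. The point counts in
\cite[Appendix A]{DPS} give the traces $-598-476\sqrt5$, $-898-288\sqrt5$, $-1228-1616\sqrt5$ and
$-4938+172\sqrt5$, in agreement with the prediction.

\end{document}
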